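\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\logDR}{\mathsf{LogDR}}
\newcommand{\Rub}{\mathsf{Rub}}
\newcommand{\PIC}{\mathfrak{Pic}}
\newcommand{\Cut}{\mathfrak{Cut}}
\newcommand{\SSing}{\mathbb{S}\mathrm{ing}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathsf{R}}

\title[The Hodge-DR formula for all characteristic classes]{The Hodge-Double-Ramification formula for all characteristic classes}
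\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hodge-DR theorem of Chiodo and Holmes identifies the constant terms in $r$ of the normalised Chern classes of $-R\pi_*\ca L^{1/r}$ with the double ramification (DR) cycle times powers of a tautological divisor. We determine the constant term of every characteristic class of this complex, and we allow further factors given by boundary classes with polynomial weights. The answer is the push-forward of the logarithmic DR cycle times an explicit piecewise polynomial built from divided differences. We deduce a graph sum of Pixton's shape, free of Bernoulli polynomials, for all powers of the tautological divisor; this answers a question of Chiodo and Holmes. We also extend Pixton's formula and the DR relations from the potential $x^2/2$ to arbitrary power series.
\end{abstract}

\maketitle
\tableofcontents

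\section*{Introduction}

Let $\pi\colon C\to S$ be a family of prestable curves of genus $g$ in characteristic $0$, and let $\ca L$ be a line bundle on $C$ of fibrewise degree $0$. The \emph{double ramification cycle} $\DR(\ca L)$ is a class of codimension $g$ which records where $\ca L$ is trivial on the fibres. Suppose at first that the fibres are irreducible. Over the locus in question $\ca L$ is the pullback of a line bundle $\ca F$, and we put $\eta=-c_1(\ca F)$. Let $\epsilon\colon S^{1/r}\to S$ be the space of $r$th roots of $\ca L$, and write
\[
\E=-R\pi_*\ca L^{1/r},
\]
a $K$-class of rank $g-1$. The Thom--Porteous formula then gives $\DR(\ca L)\cdot\eta^u=r^{u+1}\epsilon_*c_{g+u}(\E)$, see \cite{CH}.

This argument is special to Chern classes, which detect sections. There is nevertheless a reason to expect the DR cycle to govern the other characteristic classes too. For smooth curves $\epsilon$ is modelled on multiplication by $r$ on the Jacobian. Push-forward along that map is polynomial in $r$ \cite{DM}, and multiplication by $0$ lands in the zero section.

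To treat all characteristic classes together, take a series $Y(x)=y_0+y_1x+y_2x^2+\cdots$ with indeterminate coefficients. For a $K$-class $G$ with Chern roots $g_i$, set
\[
Y_r(G)=\prod_i Y(rg_i).
\]
For a partition $\lambda$ with $l$ parts, the coefficient of $y_0^{g-1-l}y_{\lambda_1}\cdots y_{\lambda_l}$ in $Y_r(\E)$ is $r^{|\lambda|}m_\lambda(\E)$. The monomial symmetric functions $m_\lambda$ form a basis of the ring of characteristic classes, and the Chern classes correspond to $\lambda=(1,\dots,1)$. For irreducible curves our main result reads
\[
\big[r^{1-g}\epsilon_*Y_r(\E)\big]_{r=0}=\DR(\ca L)\cdot\frac{Y'(-\eta)^g}{Y(-\eta)},
\]
where $[\ \ ]_{r=0}$ is the constant term of an expression which is polynomial for large $r$.

\subsection{Extending the formula to prestable curves}
In general $\DR(\ca L)$ is the push-forward of a class $\logDR(\ca L)$ along a proper map $p$. On the source of $p$ we have $\ca L\cong\pi^*\ca F(\beta)$, where $\beta$ is a piecewise linear function on the dual graph $\Gamma$ whose values at the vertices are totally ordered, with minimum $0$. The Hodge-DR theorem \cite[Main Theorem 1]{CH}, conjectured in \cite{CGHMS}, states that
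\begin{equation}\label{eq:CH}
\big[r^{u+1}\epsilon_*c_{g+u}(\E)\big]_{r=0}=p_*\big(\logDR(\ca L)\cdot\eta^u\big)=:\DR(\ca L)[u].
\end{equation}

The other characteristic classes see all the values $0=\beta_0<\dots<\beta_n$ of $\beta$, which we call \emph{levels}. Put $x_i=c_1(\ca F)+\beta_i$, so that $x_{\min}=x_0=-\eta$ and $x_{\max}=x_n$. For a vertex $v$, write $g_v$ for its genus and $x_v$ for the variable of its level. Using the divided difference $Y[x,x']=(Y(x)-Y(x'))/(x-x')$, define
\begin{equation}\label{eq:J}
J_Y=\prod_{v\in V(\Gamma)}Y'(x_v)^{g_v-1}\prod_{vv'\in E(\Gamma)}Y[x_v,x_{v'}]\cdot
\frac{\prod_{i=0}^nY'(x_i)}{\prod_{i=1}^nY[x_{i-1},x_i]}.
\end{equation}

\begin{maintheorem}\label{main:1}
For every family of prestable curves of genus $g$ and every line bundle $\ca L$ of fibrewise degree $0$, the class $r^{1-g}\epsilon_*Y_r(\E)$ is polynomial in $r$ for large $r$, and
\[
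\big[r^{1-g}\epsilon_*Y_r(\E)\big]_{r=0}=p_*\left(\logDR(\ca L)\cdot\frac{J_Y}{Y(x_{\min})}\right).
\]
\end{maintheorem}

For $Y=1+x$ we have $J_Y=1$, and this is \eqref{eq:CH}. The full statement, Theorem~\ref{thm:A}, also allows us to multiply $Y_r(\E)$ by boundary classes weighted by polynomials in the indices of $\ca L^{1/r}$ at the nodes. On the right hand side these indices become the slopes of $\beta$.

\subsection{Pixton's formula for higher powers}
For $u=0$ the left side of \eqref{eq:CH} simplifies to Pixton's graph sum. Chiodo and Holmes leave open whether there is such a simplification for $u>0$. Main Theorem~\ref{main:2} gives one.

Write $\xi=c_1(\ca L)$ and $K=c_1(\omega_\pi)$. Let $\widetilde\Gamma=(\Gamma,\delta)$ run over prestable graphs with a multidegree, with stratum map $j_{\widetilde\Gamma}$. Let $w$ run over weightings of the half-edges by $\{0,\dots,r-1\}$ which add up, modulo $r$, to $0$ on each edge and to $\delta(v)$ at each vertex $v$. For $f\in x^2\bb Q[[x]]$ and an edge $e=\{h,h'\}$, with $\xi_e$ the restriction of $\xi$ to the node, put
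\[
q_h=\frac{f(\xi_e+w(h)\psi_h)-f(\xi_e)}{\psi_h}+\frac{f(\xi_e-w(h)\psi_{h'})-f(\xi_e)}{\psi_{h'}}.
\]
This series is divisible by $\psi_h+\psi_{h'}$. Define
\begin{multline*}
P_f(r)=\exp\Big(-\frac1r\pi_*f(\xi)+\frac12\pi_*\big(Kf'(\xi)\big)\Big)\\
\cdot\sum_{\widetilde\Gamma,w}\frac{r^{g-h^1(\Gamma)}}{|\on{Aut}\widetilde\Gamma|}\,(j_{\widetilde\Gamma})_*\prod_{\{h,h'\}\in E(\Gamma)}\frac{1-\exp\big((q_h+q_{h'})/2r\big)}{\psi_h+\psi_{h'}}.
\end{multline*}

\begin{maintheorem}\label{main:2}
Let $f(x)=(1+x)\log(1+x)-x$. Then $P_f(r)$ is polynomial in $r$ for large $r$, and
\[
\sum_{u\ge0}\DR(\ca L)[u]=\big[P_f(r)\big]_{r=0}.
\]
\end{maintheorem}

In codimension $g$ only the leading term $x^2/2$ of $f$ contributes, and we get Pixton's formula. For $u>0$ the division by $r$ cannot be avoided, in a sense made precise in Proposition~\ref{prop:no}.

\subsection{Applications}
\subsubsection{Arbitrary potentials}
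Pixton's formula computes the $g$th power of a divisor attached to $x^2/2$, and the DR relations say that its $(g+1)$st power vanishes at $r=0$. Corollary~\ref{cor:potential} extends both statements to other power series, with boundary insertions.

\subsubsection{The second tautological divisor}
The class $\eta'=-x_{\max}$ is as natural as $\eta$. Corollary~\ref{cor:two} computes $p_*(\logDR\cdot\eta^i\eta'^j)$ for all $i$ and $j$.

\subsubsection{Roots of non-zero degree}
Corollary~\ref{cor:twist} extends Main Theorem~\ref{main:1} to the twists of $\ca L^{1/r}$ by powers of $\omega_\pi$ and by markings.

\subsection{Earlier work}
Localisation on a $\bb P^1$-bundle with an $r$th root along one section and a relative condition along the other is the method of Janda, Pandharipande, Pixton and Zvonkine \cite{JPPZ1,JPPZ2}. Fan, Wu and You \cite{FWY} used it for the higher Chern classes on spaces of stable maps, where they also proved polynomiality. The passage to the Picard stack is made in \cite{BHPSS} for $u=0$ and in \cite{CH} for all $u$. The DR relations are proved in \cite{CJ,Bae,FWY,BHPSS}. More recently, \eqref{eq:CH} has been applied to volumes of strata in \cite{MP}, and the degeneracy locus approach has been carried over to $K$-theory in \cite{Kth}.

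We use a logarithmic form of the same localisation, set up directly over the Picard stack. Two further observations give the theorem. First, with a characteristic class inserted, localisation determines the polar part of $r^{1-g}\epsilon_*Y_r(\E)$ in the variable $y_0$, while Riemann--Roch shows that the rest vanishes at $r=0$. Second, $J_Y$ solves the resulting recursion by a telescoping sum. We use Mumford's formula from \cite{CH}, but not \eqref{eq:CH}. We do not treat positive characteristic.

\section{Definitions and detailed statements of results}

\subsection{Conventions}
We work with rational Chow groups over a field of characteristic $0$, which we may assume algebraically closed. As in \cite{CH}, classes on Artin stacks are Chow cohomology classes tested on separated schemes of finite type. By Chow's lemma and resolution of singularities, identities can be checked on $[S]$ for $S$ smooth and quasi-projective. Infinite sums are read one codimension at a time. A class is \emph{(Laurent) polynomial in $r$} if, in each codimension and on each test scheme, it agrees with a (Laurent) polynomial for large $r$.

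Our induction needs disconnected curves. Until the end of Section~\ref{sec:proofA}, curves are non-empty, proper and nodal but may be disconnected, $g=1-\chi(\ca O_C)$, and $\ca L$ has degree $0$ on each connected component. We fix $N\ge1$ and write $\PIC$ for the stack of such pairs $(C,\ca L)$ for which $\ca L$ has degree at most $N$ on every union of irreducible components. This is an open condition, so $\PIC$ is smooth, of dimension $4g-4$. Any family of finite type satisfies it for some $N$.

\subsection{Boundary classes and roots}
For a curve over a base $T$, let $j\colon\SSing\to T$ parametrise a node together with a branch. It carries the cotangent classes $\psi,\psi'$ of the chosen and the other branch, and the class $\xi$. It has a Gysin map $j^!$ of codimension $1$, pulled back from the stack of curves. Given a locally constant function $a\colon\SSing\to\bb Z$ and a polynomial $Q(a,\psi,\psi',\xi)$, we define a class $\Delta(Q)$ on $T$ by
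\[
\Delta(Q)\cap\alpha=j_*(Q\cap j^!\alpha).
\]
Let $\R$ be the polynomial ring over $\bb Q[r]$ in the symbols $\pi_*(\xi^iK^k)$ and $\Delta(Q)$, for $Q$ a monomial. We extend $\Delta$ linearly.

Let $\epsilon\colon\PIC^{1/r}\to\PIC$ be the stack of $r$th roots of $\ca L$ on the $r$-twisted curve. The \emph{index} of a root at a branch $P$ of a node is the integer $a\in\{0,\dots,r-1\}$ such that the push-forward of the root to the coarse branch is an $r$th root of $\ca L(-aP)$. Taking $a$ to be the index, each $\Psi\in\R$ gives a class $\Psi_r$ on $\PIC^{1/r}$. Cotangent classes always refer to the coarse curve.

We need three known facts, all for connected curves. The first is the usual expansion of an exponential of boundary classes. Since $\epsilon$ has degree $r^{2g-1-h^1(\Gamma)}$ on the locus with a given weighting, it reads
\begin{equation}\label{eq:graph}
r^{1-2g}\epsilon_*e^{\Delta(Q)}=\sum_{\widetilde\Gamma,w}\frac{r^{-h^1(\Gamma)}}{|\on{Aut}\widetilde\Gamma|}(j_{\widetilde\Gamma})_*\prod_{\{h,h'\}}\frac{1-e^{-(\psi_h+\psi_{h'})(Q_h+Q_{h'})}}{\psi_h+\psi_{h'}},
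\end{equation}
where $Q_h=Q(w(h),\psi_h,\psi_{h'},\xi_e)$; see \cite[Proposition 4, Corollary 4]{JPPZ1} and \cite[\S5.3]{CH}.

The second is \cite[Proposition $3''$]{JPPZ1}: the sum over $w$ of a polynomial in the $w(h)$ is, for large $r$, a polynomial in $r$ divisible by $r^{h^1(\Gamma)}$. Taking $Q$ with indeterminate coefficients in \eqref{eq:graph}, we see that
\begin{equation}\label{eq:poly}
r^{1-2g}\epsilon_*\Psi_r\ \text{ is polynomial in $r$ for every }\Psi\in\R.
\end{equation}
We write $\langle\Psi\rangle$ for its constant term.

The third is Mumford's formula \cite[Main Theorem 3]{CH}. Let $\ca B_i(x,y)=y^iB_i(x/y)$ be the homogenised Bernoulli polynomial. Then for $k\ge1$
\begin{multline}\label{eq:mumford}
r^{k+1}\on{ch}_k(\E)=-\pi_*\frac{\ca B_{k+1}(\xi,rK)}{(k+1)!}\\
-\frac12\Delta\Bigg(\sum_{\substack{i+l=k+1\\ i\ge2}}\frac{\ca B_i(a,r)\,\xi^l}{i!\,l!}\cdot\frac{\psi^{i-1}-(-\psi')^{i-1}}{\psi+\psi'}\Bigg).
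\end{multline}
The factor $r$ which precedes the boundary term in \cite{CH} is contained in $\Delta$, because $\epsilon$ is ramified to order $r$ along the boundary. In particular $r^{k+1}\on{ch}_k(\E)$ comes from $\R$.

\subsection{Logarithmic background}
Log structures are fine and saturated. A piecewise linear (PL) function $\beta$ on a log curve gives a line bundle $\ca O(\beta)$. Its degree on a component is the sum of the outgoing slopes, and it has a canonical section if $\beta\ge0$. If a node $e$ of length $\ell_e$ persists over the base, then $\ca O(\ell_e)$ is the tensor product $T_e$ of its two tangent lines.

Choose $r>N$ and a multiple $m$ of $r\cdot N!$. We call a PL function \emph{adapted} if, on each geometric fibre, its values at the vertices are totally ordered and divisible by $m$, and all edge lengths are divisible by $r$. Let $\Rub$ be the stack whose log points over $\PIC$ consist of an adapted $\beta$ with minimum $0$, a line bundle $\ca F$ on the base, and an isomorphism $\ca L\cong\pi^*\ca F(\beta)$.

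The slopes leaving a subcurve $\{\beta\le\beta_i\}$ add up to the degree of $\ca L$ on it, so all slopes are at most $N$ in absolute value. The characteristic monoid of $\Rub$ is therefore free. Its generators are the gaps $\beta_i-\beta_{i-1}$ divided by $m$, and the lengths of the edges of slope $0$ divided by $r$. The stack $\Rub$ is the product of $B\bb G_m$ with a stack log \'etale over the stack of curves. Hence it is smooth of dimension $3g-4$.

The map $p\colon\Rub\to\PIC$ is proper and of Deligne--Mumford type. For connected curves see \cite{MW}; in general this follows from Lemmas~\ref{lem:proper} and~\ref{lem:fixed}(b) below, whose proofs do not use it. For a class $\Phi$ on $\Rub$, we write $p_*(\logDR\cdot\Phi)$ for the class $\alpha\mapsto p_*(\Phi\cap p^!\alpha)$ on $\PIC$. Changing $r$ and $m$, or using instead the reducedness condition of \cite{CH}, changes $\Rub$ by proper birational maps. None of the push-forwards below is affected.

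A \emph{piecewise series} assigns a power series in $x_0,\dots,x_n$ to each graph with levels $0,\dots,n$. It must be compatible with isomorphisms, with contracting an edge inside a level, and with merging two adjacent levels. It defines a class on $\Rub$ through $x_i=c_1(\ca F)+\beta_i$ and the usual map from piecewise polynomials to Chow classes \cite{MPS,HMPPS}.

If $y_1$ is invertible then $J_Y$ is a piecewise series. Indeed $Y[x,x]=Y'(x)$, so contracting an edge inside a level preserves the product of the first two factors in \eqref{eq:J}. For the same reason, setting $x_{i-1}=x_i$ turns the last factor into that of the merged levels. Note that $J_Y$ does not involve $y_0$.

Finally, $\Psi\in\R$ gives a class $\Psi_0$ on $\Rub$. Here we set $r=0$ and let $a$ be the outgoing slope of $\beta$ along the chosen branch.

\subsection{Statements}
\begin{theorem}\label{thm:A}
Let $Y=\sum_iy_ix^i$, with coefficients in $\bb Q[y_0^{\pm1},y_1^{\pm1},y_2,\dots]$, and let $\Psi\in\R$. Then $r^{1-g}\epsilon_*(Y_r(\E)\Psi_r)$ is polynomial in $r$, and on $\PIC$ we have
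\[
\big[r^{1-g}\epsilon_*\big(Y_r(\E)\Psi_r\big)\big]_{r=0}=p_*\left(\logDR\cdot\Psi_0\cdot\frac{J_Y}{Y(x_{\min})}\right).
\]
\end{theorem}

\begin{theorem}\label{thm:B}
Let $f\in x^2\bb Q[[x]]$ with $f''(0)\ne0$, and put $Y=e^{f'}$. For connected curves, $P_f(r)$ is polynomial in $r$ with constant term $p_*(\logDR\cdot J_Y/Y(x_{\min}))$.
\end{theorem}

Main Theorem~\ref{main:1} is the case $\Psi=1$ of Theorem~\ref{thm:A}. Main Theorem~\ref{main:2} is the case $Y=1+x$ of Theorem~\ref{thm:B}.

\section{Splitting properties}\label{sec:split}

In this section and the next, $Q(a,\psi,\psi',\xi)$ is a polynomial with indeterminate coefficients, which we adjoin to all coefficient rings. We also take a series $U(x)=u_0+u_1x+\cdots$ over $\bb Q[u_0^{\pm1},u_1,\dots]$ and a variable $t$. We will specialise $Y$ to
\begin{equation}\label{eq:subst}
Y(x)=W(t+x),\qquad W(x)=xU(x).
\end{equation}
The coefficients of $Y$ are then power series in $t$, and $y_0,y_1$ are invertible as Laurent series in $t$.

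\subsection{Cuts}
A \emph{cut} of $(C,\ca L)$ consists of a partition of the irreducible components into non-empty subcurves $C_-$ and $C_+$, and a positive integer $w_e$ for each node $e\in C_-\cap C_+$. Writing $P_e^\pm\in C_\pm$ for the two branches, we require that
\[
\ca L_-=\ca L|_{C_-}\Big(-\sum_ew_eP_e^-\Big),\qquad \ca L_+=\ca L|_{C_+}\Big(\sum_ew_eP_e^+\Big)
\]
have degree $0$ on every connected component. Thus $\sum_e w_e=\deg\ca L|_{C_-}\le N$.

The pair $(C_-,\ca L_-)$ clearly lies in $\PIC$. So does $(C_+,\ca L_+)$, because the degree of $\ca L_+$ on a subcurve $X$ is at most that of $\ca L$ on $X\cup C_-$. Let $\Cut$ be the stack of pairs with a cut. The map $\Cut\to\PIC\times\PIC$ is smooth. The forgetful map $\iota\colon\Cut\to\PIC$ is representable, finite and unramified, and its codimension is the number $\nu$ of cut nodes. We allow $\nu=0$.

Put $x_e=c_1(\ca L_+|_{P_e^+})=\xi_e-w_e\psi_e^+$ and
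\[
Q_e=Q(w_e,\psi_e^-,\psi_e^+,\xi_e)+Q(r-w_e,\psi_e^+,\psi_e^-,\xi_e).
\]
For classes $A,A'$ on $\PIC$ we define
\[
A\star_rA'=\iota_*\Big(A(C_-,\ca L_-)\,A'(C_+,\ca L_+)\prod_ew_e\,U(t+x_e)\,e^{-(\psi_e^-+\psi_e^+)Q_e}\Big).
\]
This operation is polynomial in $r$, and $\star_0$ denotes its value at $r=0$.

\subsection{Splitting the logarithmic DR cycle}
The next lemma is a form of the familiar splitting of rubber classes; compare \cite{BSSZ,CSS,Spe}. For a graph with levels, write $\Gamma_{<i}$ and $\Gamma_{\ge i}$ for the parts below and above the $i$th gap. Write $E_i$ for the set of edges joining them, and $e^+$ for the upper end of such an edge.

\begin{lemma}\label{lem:split}
For a piecewise series $\Phi$ put $I(\Phi)=p_*(\logDR\cdot e^{\Delta(Q)}\Phi)$, with $a$ the slope. Then $I(\Phi_-)\star_0I(\Phi_+)=I(\Phi)$, where
\[
\Phi(\Gamma)=\sum_{i=1}^n(x_i-x_{i-1})\,\Phi_-(\Gamma_{<i})\,\Phi_+(\Gamma_{\ge i})\prod_{e\in E_i}U(t+x_{e^+}).
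\]
\end{lemma}

\begin{proof}
Let $\partial\colon\Rub^\partial\to\Rub$ parametrise a point of $\Rub$ together with one of its gaps. This is the normalisation of a union of boundary divisors. The gap gives a cut, whose weights are the slopes. Restricting $\beta$ to the two sides, and subtracting its minimum on $C_+$, we get a map
\[
\rho\colon\Rub^\partial\to\Cut\times_{\PIC\times\PIC}(\Rub\times\Rub).
\]
We claim that $\rho$ is proper and \'etale of degree $\frac1m\prod_ew_e$.

Take a family in the target, with data $(\beta_\pm,\ca F_\pm)$. A lift has one more generator of the log structure, the gap divided by $m$. It is given by a line bundle $\ca N$ with its zero section and an isomorphism $\ca F_+\cong\ca F_-(\max\beta_-)\otimes\ca N^m$. These choices form a $\mu_m$-gerbe. They determine the values of $\beta$, and hence the length $\ell_e$ of each cut edge. To make $C$ a log curve it remains to choose isomorphisms $\ca O(\ell_e)\cong T_e$. The condition that the isomorphisms $\ca L_\pm\cong\pi^*\ca F_\pm(\beta_\pm)$ glue prescribes their $w_e$th powers. This leaves a $\mu_{w_e}$-torsor for each $e$, and proves the claim.

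The map $\rho$ matches the level variables on each side, and it pulls $x_e$ back to $x_{e^+}$. Over $\Rub^\partial$ the nodes of $C$ are those of $C_-$, those of $C_+$, and the cut nodes. On a cut node $j^!$ is multiplication by $-\psi_e^--\psi_e^+$. Hence
\begin{equation}\label{eq:Deltasplit}
\Delta(Q)=\Delta(Q)|_{C_-}+\Delta(Q)|_{C_+}-\sum_e(\psi_e^-+\psi_e^+)Q_e,
\end{equation}
here with $r=0$. Finally, each gap is $m$ times the generator of the corresponding divisor. So $m\partial_*$ sends a piecewise series with value $\Phi_i$ at the $i$th gap to $\sum_i(x_i-x_{i-1})\Phi_i$. The projection formula gives the lemma.
\end{proof}

\subsection{A telescoping identity}
Define
\[
D=I\left(\frac{J_Y}{Y(x_{\min})}\right),\qquad B_0=-I\left(\frac{u_0^{g-1}}{t+x_{\max}}\right).
\]

\begin{lemma}\label{lem:tele}
After the substitution \eqref{eq:subst}, the class $D+B_0\star_0D+B_0$ contains no negative powers of $t$.
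\end{lemma}

\begin{proof}
By Lemma~\ref{lem:split} the class is $I(\Phi)$ for an explicit $\Phi$, which we compute on a graph with levels $0,\dots,n$. Put $z_i=t+x_i$, so that $J_Y(x)=J_W(z)$, and let
\[
H=J_W(z_0,\dots,z_n)/U(z_0).
\]
This is a power series in the $z_i$, since $u_0$ is invertible. For $0\le i\le n+1$ let $H_i$ be its restriction to $z_0=\dots=z_{i-1}=0$. We have $W'(0)=u_0$ and $W[0,z]=U(z)$. So \eqref{eq:J} gives $H_{n+1}=u_0^{g-1}$ and
\[
H_i=u_0^{g(\Gamma_{<i})-1}\,\frac{J_W(\Gamma_{\ge i})}{U(z_i)}\prod_{e\in E_i}U(z_{e^+})\qquad(1\le i\le n).
\]
The three terms therefore add up to
\[
\Phi=\frac{H_0}{z_0}-\sum_{i=1}^n\frac{z_i-z_{i-1}}{z_{i-1}z_i}H_i-\frac{H_{n+1}}{z_n}=\sum_{i=0}^n\frac{H_i-H_{i+1}}{z_i}.
\]
Since $H_{i+1}=H_i|_{z_i=0}$, each summand on the right is a power series in $z_0,\dots,z_n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proofA}

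Put
\[
Z=r^{1-g}\epsilon_*\big(Y_r(\E)\,e^{\Delta(Q)}\big).
\]
Powers of $r$ and the classes $\pi_*(\xi^iK^k)$ factor out of both sides of Theorem~\ref{thm:A}. Every monomial in the remaining generators of $\R$ is, up to a scalar, a coefficient of some $e^{\Delta(Q)}$. So it suffices to prove that $Z$ is polynomial in $r$ with constant term $D$. We first show that $Z$ satisfies a deformation of Lemma~\ref{lem:tele}.

\subsection{The master space}
Recall that $r>N$. Let $\mathfrak B$ be the stack whose log points over $\PIC$ are the following data.
\begin{enumerate}
\item A subdivision $C'\to C$ which inserts at most one rational curve, called a \emph{bridge}, at each node.
\item An adapted PL function $\gamma\ge0$ on $C'$, with slopes at most $N$ in absolute value. On each bridge $\gamma$ has value $0$, and exactly one of the two edges there has slope $0$. We call this edge, and its node, \emph{flat}.
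\item An $r$th root $\ca M$ of $\ca L(\gamma)$ on the $r$-twisted curve over $C'$.
\end{enumerate}
The conditions are stable under generisation. The first two data are tropical, and the stack of roots is proper and \'etale \cite{Chiodo}. Hence $\mathfrak B$ is log \'etale over $\PIC$. Its characteristic monoids are free. The generators are the gaps between consecutive elements of $\{0\}\cup\{\gamma(v)\}$ divided by $m$, and the lengths of the edges of $C'$ of slope $0$ divided by $r$. So $\mathfrak B$ is smooth, of the same dimension as $\PIC$.

The \emph{master space} $\mathfrak M$ parametrises a point of $\mathfrak B$ and a section $s$ of $\ca M$ which is invertible wherever $\gamma\ne0$. It is open in the derived total space of $R\pi_*\ca M$ over $\mathfrak B$, so it is quasi-smooth. The group $\bb G_m$ acts on it over $\PIC$ by scaling $s$.

\begin{lemma}\label{lem:proper}
The map $\mathfrak M\to\PIC$ is proper and of Deligne--Mumford type.
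\end{lemma}

\begin{proof}
We work locally on $\PIC$, so that $C$ is projective over the base. Give the projective completion $\bb P(\ca L\oplus\ca O)$ of $\ca L$ the log structure of its section at infinity. Consider unmarked stable log maps from a curve $C'$ to it whose projection to $C$ has degree $1$ on every component and preserves the genus. They form a proper Deligne--Mumford stack over the base \cite{Chen,GS}. Such a map consists of a contraction $C'\to C$ of rational trees and chains, a PL function $\gamma\ge0$, and a section $\sigma$ of $\ca L(\gamma)$ which is invertible where $\gamma\neq0$.

We now require $\gamma$ to be adapted, choose a root $\ca M$, and choose $s$ with $s^r=\sigma$. The first step is a log modification followed by a root construction, and the second is proper and \'etale. The third is finite: as $s^r=0$ forces $s=0$ on a fibre, the solutions have no limit points at infinity in the projective completion of the space of sections. We obtain a proper Deligne--Mumford stack. It contains $\mathfrak M$ as an open substack, since bridges have non-constant image. We show that it has no other points.

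For each positive value $c$ of $\gamma$, the bundle $\ca L(\gamma)$ is trivial on $\{\gamma\ge c\}$. So the absolute slopes of the edges leaving this subcurve add up to the degree of $\ca L$ on it, which is at most $N$.

Let $X$ be a component which is contracted in $C$ and has non-constant image. Then $\gamma(X)=0$, and $\sigma|_X$ is a non-zero section of degree $d_X$, the sum of the slopes at $X$. We have $0<d_X\le N<r$. As $\sigma=s^r$, it has no zeros at smooth points of $C'$ on $X$. So it vanishes at a node, which must have slope $0$. Thus $X$ has a node of slope $0$ and a node of non-zero slope.

By stability there are consequently no contracted components with only one node. The contracted locus is thus a union of chains over nodes of $C$, and every component of a chain is of the above type. Suppose that two of them, $X$ and $X'$, meet. They do so at their nodes of slope $0$, where $s$ vanishes to orders $d_X$ and $d_{X'}$ in the orbifold coordinates. The node is balanced, so $r$ divides $d_X+d_{X'}$. This contradicts $0<d_X+d_{X'}\le N$. Hence each chain is a single bridge.
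\end{proof}

\subsection{The fixed loci}
Let $\mathbf t$ be the character for which $s$ is an invariant section of $\ca M\otimes\mathbf t$, and put $t=rc_1(\mathbf t)$. Fixed loci are taken relative to $\PIC$, after a finite cover of $\bb G_m$.

\begin{lemma}\label{lem:fixed}
The fixed locus of $\mathfrak M$ is the disjoint union of
\begin{enumerate}
\item[(a)] the stack $\PIC^{1/r}$;
\item[(b)] a $\mu_m$-gerbe over $\Rub$;
\item[(c)] a stack which is proper and \'etale of degree $1/m$ over
\[\Cut\times_{\PIC\times\PIC}(\Rub\times\PIC^{1/r}).\]
\end{enumerate}
Each is smooth of its virtual dimension.
\end{lemma}

\begin{proof}
Let $C_-\subseteq C$ be the union of the components with $\gamma>0$, and $C_+$ the union of the others. At the generic points of $C_+$ the section $s^r$ is a section of $\ca L$, on which automorphisms over $\PIC$ act trivially. So at a fixed point $s$ vanishes on $C_+$. As $s$ is invertible on $C_-$, every node $e\in C_-\cap C_+$ then carries a bridge. Let $w_e$ be the non-zero slope at that bridge. If $C_-$ is empty we obtain (a), so assume that it is not.

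On $C_-$ the section $s^r$ trivialises $\ca L_-(\gamma)$. This gives a point of $\Rub$, with $\beta=\max\gamma-\gamma$ and $\ca F=\ca O(-\max\gamma)$. On the bridge at $e$ the section $s$ vanishes only at the flat node, to order $w_e$. So $\ca M$ has index $r-w_e$ at $P_e^+$. Pushing $\ca M|_{C_+}$ forward so as to forget the stabilisers at these points, we get $\ca M_+(-\sum_eP_e^+)$ for an $r$th root $\ca M_+$ of $\ca L_+$. On each connected component of $C_+$ the degree of $\ca L_+$ is divisible by $r$ and at most $N$. These degrees add up to $0$, so they all vanish. Thus we have a cut, unless $C_+$ is empty.

Conversely, take a family of cuts with data $(\beta,\ca F)$ on $C_-$ and $\ca M_+$ on $C_+$. A lift to $\mathfrak M$ of the above form amounts to three choices.
\begin{enumerate}
\item[(i)] A line bundle $\ca N_0$, with zero section, for the generator $\frac1m\min_{C_-}\gamma$, together with a trivialisation of $\ca F(\max\beta)\otimes\ca N_0^m$. This determines $\gamma$ and $s^r$ on $C_-$. It is a $\mu_m$-gerbe.
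\item[(ii)] For each cut node $e$, with end $e^-$ in $C_-$, a line bundle $\ca N_e$ with zero section for the generator given by the flat edge. The two new edge lengths add up to $\ell_e$, so $\ca N_e$ comes with an isomorphism $\ca N_e^r\cong T_e(-\gamma(e^-)/w_e)$. This is a $\mu_r$-gerbe. With (i) it determines $C'$ and the twisted curve.
\item[(iii)] A gluing of $\ca M$ at each flat node. The pair $(\ca M,s)$ is already determined on $C_-$ and on the bridges, up to unique isomorphism, and $\ca M|_{C_+}$ is determined by $\ca M_+$. The $r$th power of the gluing is prescribed, so this is a $\mu_r$-torsor for each $e$.
\end{enumerate}
The degree is $m^{-1}r^{-\nu}r^{\nu}=1/m$. If $C_+$ is empty, only (i) occurs. Scaling $s$ is undone by rescaling $\ca N_0$ and the $\ca N_e$, so these stacks are fixed.

The trivialisation in (i) is equivariant after tensoring with $\mathbf t^r$. Hence $c_1\ca O(\gamma(v))=-t-x_v$ on $C_-$. Using $x_{e^-}=\xi_e+w_e\psi_e^-$, we obtain the equivariant classes
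\begin{equation}\label{eq:normal}
c_1(\ca N_0)=-\frac{t+x_{\max}}m,\qquad c_1(\ca N_e)=\frac{t+x_e}{rw_e},
\end{equation}
where $x_{\max}$ refers to $C_-$. Locally in $\mathfrak M$, the stacks just described are cut out by the boundary sections of $\ca N_0$ and the $\ca N_e$, and then by $s|_{C_+}$. All these equations have non-zero weight. So we have found the fixed locus with its scheme structure.

It remains to compute the virtual dimension. On a bridge, $\ca M$ has no $H^1$, and its $H^0$ maps isomorphically to the fibre at the node on $C_-$. A flat node contributes nothing to cohomology, as its index is non-zero. The normalisation sequence gives
\begin{equation}\label{eq:Ksplit}
-R\pi_*(\ca M\otimes\mathbf t)=-R\pi_*\ca O_{C_-}+\Big(-R\pi_*\ca M_++\sum_e\ca M_+|_{P_e^+}\Big)\otimes\mathbf t.
\end{equation}
The first term is fixed and the second is moving. The rescaling of $\ca N_0$ and the $\ca N_e$ is an automorphism of every point of the stratum of $\mathfrak B$ on which their sections vanish. It therefore acts trivially on the tangent complex of that stratum, and the moving part of $T_{\mathfrak B}$ is $\ca N_0\oplus\bigoplus_e\ca N_e$. The virtual dimension is thus $\dim\PIC-(\nu+1)+\chi(\ca O_{C_-})$. This equals $\dim\PIC-\nu-g(C_-)$, which is the dimension of the smooth stack in (b) or (c). In case (a) the fixed part of the tangent complex is $T_{\mathfrak B}$.
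\end{proof}

\subsection{The localisation relation}
Define
\[
B_r=-p_*\left(\logDR\cdot e^{\Delta(Q)}\,\frac{U_r(-R\pi_*\ca O_C)}{t+x_{\max}}\right),
\]
where now $a\in\{0,\dots,r-1\}$ is the residue of the slope. For $r>N$ this residue is the slope or the slope plus $r$, according to its sign. So $B_r$ is polynomial in $r$, with constant term $B_0$.

\begin{proposition}\label{prop:rel}
For every $r>N$, after the substitution \eqref{eq:subst}, the class $Z+B_r\star_rZ+B_r$ contains no negative powers of $t$.
\end{proposition}

\begin{proof}
Let $S\to\PIC$ be a smooth test scheme. The derived base change $\mathfrak M_S$ is a quasi-smooth Deligne--Mumford stack, proper over $S$. By virtual localisation \cite{GP}, in the form \cite[Theorem D]{AKLPR}, its virtual class is the push-forward of the virtual class of the fixed locus divided by the Euler class of the virtual normal bundle. By Lemma~\ref{lem:fixed}, the virtual classes of the fixed loci are the Gysin pullbacks to $S$ of the fundamental classes of (a), (b) and (c).

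On the twisted curve over $\mathfrak M$, the bundle $\ca M(-\gamma/r)$ is an $r$th root of $\ca L$. It has degree $0$ on bridges, so its indices give a locally constant function $a$ on the branches of the nodes of $C$. This defines $\Delta(Q)$ on $\mathfrak M$. Consider
\[
U_r\big(-R\pi_*(\ca M\otimes\mathbf t)\big)\,e^{\Delta(Q)}\cap[\mathfrak M_S]^{\mathrm{vir}}.
\]
Its equivariant push-forward to $S$ has no negative powers of $t$. We compute it by localisation, using $e(G)U_r(G)=r^{-\on{rk}G}W_r(G)$ for a moving class $G$.

On (a) the normal bundle is $-\E\otimes\mathbf t$, and the contribution is $Z$.

On (c), write $g_+$ for the genus of $C_+$. By \eqref{eq:Ksplit}, the class $U_r$ and the moving deformations of $s$ together give
\[
U_r(-R\pi_*\ca O_{C_-})\cdot r^{1-g_+-\nu}\,Y_r(-R\pi_*\ca M_+)\prod_eW(t+x_e).
\]
By \eqref{eq:normal}, the moving part of $T_{\mathfrak B}$ and the degree $1/m$ give
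\[
\frac1m\cdot\frac{-m}{t+x_{\max}}\prod_e\frac{rw_e}{t+x_e}.
\]
The function $a$ is the index of $\ca M_+$ on $C_+$ and the residue of the slope of $\beta$ on $C_-$. It takes the values $w_e$ at $P_e^-$ and $r-w_e$ at $P_e^+$. So $\Delta(Q)$ splits as in \eqref{eq:Deltasplit}. Multiplying these factors and pushing forward, we get $B_r\star_rZ$.

The same computation with $C_+$ empty shows that (b) contributes $B_r$.
\end{proof}

\subsection{The constant term}
We return to indeterminate coefficients $y_i$.

\begin{lemma}\label{lem:polar}
For connected curves, $Z$ is Laurent polynomial in $r$. For $i\ge0$, its coefficient of $y_0^i$ is a polynomial divisible by $r^{i+1}$.
\end{lemma}

\begin{proof}
Write $\log(Y/y_0)=\sum_{k\ge1}b_kx^k/k!$. Each $b_k$ is a polynomial without constant term in the ratios $y_l/y_0$, $l\geq 1$, and
\[
Y_r(\E)=y_0^{g-1}\exp\Big(\sum_{k\ge1}b_k\,r^k\on{ch}_k(\E)\Big).
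\]
By \eqref{eq:mumford}, each $r^k\on{ch}_k(\E)$ comes from $r^{-1}\R$. The coefficient of $y_0^i$ involves products of at most $g-1-i$ of these classes. By \eqref{eq:poly}, $r^{1-g}\epsilon_*$ sends $\R$ to polynomials divisible by $r^g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
On a finite \'etale cover of the base, $Z$ is the product of the classes $Z$ of the connected components. So it is always Laurent polynomial in $r$. Let $X_d$ be the sum of the terms of $Z-D$ which have codimension $d$ and degree at most $0$ in $r$. We prove that $X_d=0$ for all genera at once, by induction on $d$ and then on the number of connected components.

\textbf{Step 1:} \emph{$X_d$ involves only negative powers of $y_0$.} This is true of $D$, because $J_Y$ does not involve $y_0$ and $Y(x_{\min})=y_0+y_1x_{\min}+\cdots$. For connected curves it is true of the relevant terms of $Z$ by Lemma~\ref{lem:polar}. For disconnected curves, the induction hypothesis applies to each factor of $Z$ in codimension at most $d$. In this range each factor is polynomial in $r$, and its constant term involves only negative powers of $y_0$. The same then holds for the product.

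\textbf{Step 2:} \emph{After the substitution \eqref{eq:subst}, $X_d$ has no negative powers of $t$.} Chow cohomology vanishes in negative degrees. So a cut with $\nu$ nodes contributes to the codimension-$d$ part of $B_r\star_rZ$ only through the part of $Z(C_+,\ca L_+)$ of codimension at most $d-\nu$. If $\nu=0$, then $C_+$ has fewer connected components than $C$. The induction hypothesis applies in either case. Thus in codimension $d$ the class $B_r\star_rZ+B_r$ is polynomial in $r$, with constant term $B_0\star_0D+B_0$. Now subtract Lemma~\ref{lem:tele} from Proposition~\ref{prop:rel}, and keep the terms of degree at most $0$ in $r$.

\textbf{Step 3:} Suppose that $X_d\ne0$. By Step 1 we can write
\[
X_d=\sum_{i=1}^ky_0^{-i}A_i(y_1,y_2,\dots),\qquad k\ge1,\quad A_k\ne0.
\]
The substitution \eqref{eq:subst} gives $y_0=u_0t+O(t^2)$, and $y_i=u_{i-1}+O(t)$ for $i\ge1$. So the coefficient of $t^{-k}$ is $u_0^{-k}A_k(u_0,u_1,\dots)$, which is non-zero. This contradicts Step 2.
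\end{proof}

\begin{remark}
The coefficients of positive powers of $r$ are not in general supported on the DR locus: for connected curves the class $1$ gives $r^{1-g}\epsilon_*1=r^g$. We have no closed formula for them, although Proposition~\ref{prop:rel} holds exactly for each $r>N$.
\end{remark}

\section{Riemann--Roch calculations}

From now on curves are connected, except in Lemma~\ref{lem:degree}.

\subsection{Proof of Theorem~\ref{thm:B}}
For $f\in x^2\bb Q[[x]]$ put
\[
q=\frac{f(\xi+a\psi)-f(\xi)}{\psi}+\frac{f(\xi-a\psi')-f(\xi)}{\psi'}
\]
and
\[
\Theta_f=-\pi_*f(\xi)-\frac12\Delta\Big(\frac q{\psi+\psi'}\Big).
\]
Each homogeneous part of $\Theta_f$ lies in $\R$. Let $\varphi=f'$ and $Y=e^\varphi$. We insert $\ca B_i(x,y)=x^i-\frac i2x^{i-1}y+O(y^2)$ into \eqref{eq:mumford}. By linearity in $f$ this gives
\begin{equation}\label{eq:expand}
\log Y_r(\E)=\frac{\Theta_f}r+\frac12\pi_*\big(K\varphi(\xi)\big)+\frac14\Delta(Q')+r\Xi,
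\end{equation}
where the homogeneous parts of $\Xi$ lie in $\R$ and have positive codimension, and
\[
Q'=\frac{\varphi(\xi+a\psi)-\varphi(\xi-a\psi')}{\psi+\psi'}.
\]
Put $\Psi=\exp(-\frac14\Delta(Q')-r\Xi)$. Applying \eqref{eq:graph} with $Q=-q/(2r(\psi+\psi'))$, we find
\[
P_f(r)=r^{1-g}\epsilon_*\exp\Big(\frac{\Theta_f}r+\frac12\pi_*\big(K\varphi(\xi)\big)\Big)=r^{1-g}\epsilon_*\big(Y_r(\E)\Psi_r\big).
\]
On $\Rub$, exchanging the branches of a node sends $(a,\psi,\psi')$ to $(-a,\psi',\psi)$. This changes the sign of $Q'$. So $\Delta(Q')$ vanishes on $\Rub$, and $\Psi_0=1$. Theorem~\ref{thm:A} now gives the result. \qed

\subsection{Arbitrary potentials}
By \eqref{eq:graph}, a class $\langle\Psi\rangle$ is the constant term of a graph sum with polynomial weights, as in Pixton's original formula.

\begin{corollary}\label{cor:potential}
Let $\Psi\in\R$ and $f,f_0,\dots,f_g\in x^2\bb Q[[x]]$, with $f''(0)\neq0$. Then
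\[
\frac1{g!}\big\langle\Theta_f^g\,\Psi\big\rangle=p_*(\logDR\cdot J_{f'}\,\Psi_0),\qquad
\big\langle\Theta_{f_0}\cdots\Theta_{f_g}\,\Psi\big\rangle=0.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:A} to $Y=e^{zf'}$, with $z$ an invertible variable. By \eqref{eq:expand} and \eqref{eq:poly}, the coefficient of $z^k$ in $r^{1-g}\epsilon_*(Y_r(\E)\Psi_r)$ is
\[
r^{g-k}\Big(\frac1{k!}\langle\Theta_f^k\Psi\rangle+O(r)\Big).
\]
On the other side, $J_Y/Y(x_{\min})=z^gJ_{f'}+O(z^{g+1})$. Taking $k=g$ gives the first formula. For $k=g+1$, polynomiality in $r$ gives $\langle\Theta_f^{g+1}\Psi\rangle=0$. In each codimension this is a polynomial identity in the coefficients of $f$, and the second formula is its polarisation.
\end{proof}

For $f=x^2/2$ we have $J_{f'}=1$, and $\Psi=1$ recovers the formula and the relations of \cite{BHPSS}. The next proposition shows that formulae of this restricted kind cannot compute $\DR[u]$ for $u>0$.

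\begin{proposition}\label{prop:no}
For $g\ge0$ and $u\ge1$ there is no $\Psi\in\R$ such that $\DR(\ca L)[u]=\langle\Psi\rangle$ for all families of genus $g$.
\end{proposition}

\begin{proof}
Fix a smooth curve $X$ of genus $g$ with a point $P$, and let $S=\on{Jac}(X)\times\bb P^u$. Attach to $X$ at $P$ a $\bb P^1$-bundle, along a section whose cotangent class is the hyperplane class $H$. On $X$, let $\ca L_d$ be the Poincar\'e bundle normalised at $P$ and twisted by $-dP$. On the rational component, let it have degree $d$ and be trivial along the section.

The only weighting is given by the residues of $d$ and $-d$. So every $\langle\Psi\rangle$ is a polynomial in $d\in\bb Z$. The DR cycle is $[\{0\}\times\bb P^u]$. For $d>0$ the minimum of $\beta$ is on the rational component, so $\eta=-dH$. For $d\le0$ it is on $X$, so $\eta=0$. Hence $\DR(\ca L_d)[u]$ vanishes exactly for $d\le0$, and is not a polynomial in $d$.
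\end{proof}

\subsection{Twists and the second tautological divisor}
Let $\ca A=\omega_\pi^k(\sum_ib_iP_i)$, where the $P_i$ are disjoint sections through the smooth locus. Write $d_v$ for its degree at a vertex $v$. The class $\alpha=c_1(\ca A)$ restricts to $0$ on $\SSing$.

\begin{lemma}\label{lem:degree}
On $\Rub$ we have $\pi_*(\alpha\,h(\xi))=\sum_vd_v\,h(x_v)$ for every power series $h$.
\end{lemma}

\begin{proof}
We work on the universal stack with markings, allow disconnected curves, and use induction on the degree of a polynomial $h$. The case of a constant is clear. Write $h(\xi)=h(x_0)+(\xi-x_0)h[x_0,\xi]$. We have $\xi-x_0=c_1\ca O(\beta)$, and the divisor of the canonical section of $\ca O(\beta)$ is $m$ times the image of the curve $C_+$ over $\Rub^\partial$. On $C_+$ the classes $\xi$ and $c_1(\ca L_+)$ differ by multiples of the $[P_e^+]$, which are annihilated by $\alpha$. Moreover $\ca A|_{C_+}$ has the same form as $\ca A$. The induction hypothesis for $C_+$ gives
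\[
\pi_*(\alpha\,h(\xi))=h(x_0)\sum_vd_v+\sum_{i=1}^n(x_i-x_{i-1})\sum_{v\in\Gamma_{\ge i}}d_v\,h[x_0,x_v].
\]
The gaps below $v$ add up to $x_v-x_0$, so this is $\sum_vd_vh(x_v)$.
\end{proof}

\begin{corollary}\label{cor:twist}
The class $r^{1-g}\epsilon_*Y_r(-R\pi_*(\ca L^{1/r}\otimes\ca A))$ is polynomial in $r$, with constant term
\[
p_*\left(\logDR\cdot\frac{J_Y}{Y(x_{\min})\prod_vY(x_v)^{d_v}}\right).
\]
\end{corollary}

\begin{proof}
Formula \eqref{eq:mumford} holds for any line bundle of degree divisible by $r$, and we apply it to $\ca L\otimes\ca A^r$. The boundary term is unchanged, and in the first term $\xi$ becomes $\xi+r\alpha$. So $Y_r(\E)$ is multiplied by
\[
y_0^{-\deg\ca A}\exp\Big(-\pi_*\big(\alpha\log(Y(\xi)/y_0)\big)+O(r)\Big),
\]
which is a polynomial in $r$ pulled back from the base. Now use Theorem~\ref{thm:A} and Lemma~\ref{lem:degree}.
\end{proof}

\begin{corollary}\label{cor:two}
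Let $\eta'=-x_{\max}$, and write $c_z=\sum_iz^ic_i$ for the Chern polynomial. For variables $b,b'$ we have
\[
(b-b')^g\,p_*\frac{\logDR}{(1-b\eta)(1-b'\eta')}=e^{\pi_*(K\log(1+b'\xi))}\left[r^{1-g}\epsilon_*\frac{c_{rb}(\E)}{c_{rb'}(\E)}\right]_{r=0}.
\]
Moreover, for $f(x)=x-\log(1+x)$,
\[
\sum_{i,j\ge0}p_*(\logDR\cdot\eta^i\eta'^j)=e^{\pi_*(K\log(1+\xi))}\,\frac{\langle\Theta_f^g\rangle}{g!}.
\]
\end{corollary}

\begin{proof}
Let $Y=(1+bx)/(1+b'x)$. Then $Y[x,x']=(b-b')/((1+b'x)(1+b'x'))$. Writing $d_v$ for the degrees of $\omega_\pi$, formula \eqref{eq:J} becomes
\[
J_Y=\frac{(b-b')^g}{(1+b'x_{\min})(1+b'x_{\max})}\prod_v(1+b'x_v)^{-d_v}.
\]
By Lemma~\ref{lem:degree} the last product is $e^{-\pi_*(K\log(1+b'\xi))}$. The first formula now follows from Theorem~\ref{thm:A}. For the second, $f'=x/(1+x)$ differs by a constant from the series $Y$ with $b=2$ and $b'=1$. So $J_{f'}=J_Y$, and Corollary~\ref{cor:potential} applies.
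\end{proof}

Thus the obstruction of Proposition~\ref{prop:no} disappears when $\eta^u$ is replaced by $\sum_{i+j=u}\eta^i\eta'^j$.

\end{document}
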